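\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}

\title{A sharp inequality for the distance between\\ densities of free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the fourth power of the density of the free additive convolution
$\mu_1\boxplus\mu_2$ at a point $x$ is a locally Lipschitz function of
$(\mu_1,\mu_2)$ in the L\'evy metric. The only assumption is that $x$ is not of
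the form $a+b$ with $\mu_1(\{a\})+\mu_2(\{b\})\ge1$, and this assumption is
necessary. In particular, the measures may have unbounded support, and $x$ may be
an edge or a cusp. The power four cannot be lowered. The Lipschitz constant depends
on the measures only through two concentration parameters, and its order in both is
optimal. This extends the bulk estimates of Kargin and of Bao, Erd\H{o}s and
Schnelli, and identifies all points at which their linear bound holds. Applications
include: (i) H\"older continuity with exponent $1/3$ for densities of general free
convolutions, (ii) a local limit theorem for arbitrary infinitesimal arrays that is
uniform across the edges, and (iii) a Berry--Esseen bound for densities.
\end{abstract}

\section{Introduction}

The free convolution $\mu_1\boxplus\mu_2$ of two probability measures on $\R$ is
the distribution of the sum of two free self-adjoint random variables with
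distributions $\mu_1$ and $\mu_2$. It is usually much more regular than its
factors. The possible obstructions to regularity lie in the set
\[
\cA=\cA(\mu_1,\mu_2):=\bigl\{a+b:\ a,b\in\R,\ \mu_1(\{a\})+\mu_2(\{b\})\ge1\bigr\}.
\]
This set is all of $\R$ if one of the measures is a point mass, and is finite
otherwise. Bercovici and Voiculescu \cite{BV98} proved that the atoms of
$\mu_1\boxplus\mu_2$ are exactly the points $a+b$ with
$\mu_1(\{a\})+\mu_2(\{b\})>1$. Belinschi \cite{Bel08,Bel14} proved that outside
$\cA$ the convolution is absolutely continuous, with a locally bounded density that
is analytic where it is positive.

Free convolution is also stable. By \cite{BV93}, it is Lipschitz in each argument
for the L\'evy distance $d_L$. Kargin \cite{Kargin} showed that this stability
passes to densities. Under a condition that he called smoothness of
$(\mu_1,\mu_2)$ at $x$, he proved that if $d_L(\mu_j,\nu_j)\le s$ for $j=1,2$ and
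$s$ is small, then $\nu_1\boxplus\nu_2$ is absolutely continuous near $x$ and the
densities satisfy
\begin{equation}\label{linear}
|f_{\nu_1\boxplus\nu_2}(x)-f_{\mu_1\boxplus\mu_2}(x)|\le cs,
\end{equation}
with $c$ depending on $\mu_1,\mu_2$ and $x$. He asked whether absolute continuity
of $\mu_1\boxplus\mu_2$ is enough for this, once point masses are excluded.

Bao, Erd\H{o}s and Schnelli \cite[Theorem 2.7]{BES16} verified the smoothness
condition, and obtained \eqref{linear}, on compact intervals of the regular bulk,
where the density is positive and bounded. They assume that $\mu_1$ and $\mu_2$ are
compactly supported, that neither is a point mass, and that one of them is
supported on more than two points; pairs of two-point measures are treated
separately. At zeros of the density these results give no information. The
continuity of Denjoy--Wolff points, as used by Belinschi, Bercovici and Ho
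\cite{BBH22}, is available at such points, but it does not provide a rate.

In this paper we prove an inequality that holds for arbitrary measures and at every
point outside $\cA$, and we show that it is optimal.

We first fix the notation. The Stieltjes transform of $\mu$ is
$m_\mu(z)=\int(t-z)^{-1}\mu(dt)$, for $z\in\Cp=\{\Im z>0\}$. The subordination
theorem \cite{Biane98,BB07} states that there are analytic maps
$\omega_1,\omega_2:\Cp\to\Cp$ such that
\begin{equation}\label{system}
m_{\mu_1}(\omega_1)=m_{\mu_2}(\omega_2)=\frac{1}{z-\omega_1-\omega_2},
\end{equation}
and that the common value is $m_{\mu_1\boxplus\mu_2}(z)$. The smoothness condition
of \cite{Kargin} requires that the boundary values $\omega_j(x)$ lie in $\Cp$ and
that the Jacobian of \eqref{system} not vanish there. Our condition refers only to
the measures.

\begin{definition}
Let $0<\theta<1$ and $\ell>0$. The pair $(\mu_1,\mu_2)$ is
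\emph{$(\theta,\ell)$-spread at $x$} if
\[
\mu_1(J)+\mu_2(x-J)\le1-\theta
\]
for every closed interval $J$ of length $2\ell$.
\end{definition}

The L\'evy distance mixes horizontal and vertical displacements of the distribution
function $F_\mu$. They affect the density differently, so we keep them apart.

\begin{definition}
Let $h,s\ge0$. Probability measures $\mu$ and $\nu$ are \emph{$(h,s)$-close} if
\[
F_\mu(t-h)-s\le F_\nu(t)\le F_\mu(t+h)+s\qquad\text{for all }t\in\R.
\]
\end{definition}

This relation is symmetric. The measures are $(s,s)$-close if and only if
$d_L(\mu,\nu)\le s$, and they are $(0,s)$-close if and only if their Kolmogorov
distance is at most $s$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $(\mu_1,\mu_2)$
be $(\theta,\ell)$-spread at $x$, and put $K=C\theta^{-5}\ell^{-4}$. Suppose that
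$\nu_j$ is $(h,s)$-close to $\mu_j$ for $j=1,2$, where $h\le\ell/4$ and
$s\le\theta/8$. Then $\mu=\mu_1\boxplus\mu_2$ and $\nu=\nu_1\boxplus\nu_2$ are
absolutely continuous on $(x-\ell/4,x+\ell/4)$, with continuous densities
$f_\mu,f_\nu\le15/(\theta\ell)$, and
\begin{equation}\label{quartic}
\bigl|f_\nu(x)^4-f_\mu(x)^4\bigr|\le K\bigl(s+h\max\{f_\mu(x),f_\nu(x)\}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{stieltjes}
\sup_{\eta>0}|m_\nu(x+i\eta)-m_\mu(x+i\eta)|\le(Ks)^{1/4}+(Kh)^{1/3}.
\end{equation}
\end{theorem}

We keep the abbreviations $f_\mu$ and $f_\nu$ for the densities of the two
convolutions.

The proof runs as follows. The Newton--Kantorovich argument of \cite{Kargin} needs
a Jacobian that is bounded away from zero, which fails at an edge or a cusp. We
instead join $\mu_j$ to $\nu_j$ by a segment and differentiate \eqref{system} along
it. The derivative of the Stieltjes transform $m$ is at most a constant times
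$(s+h\Im m)/D$, where $D$ is a normalized Jacobian. The central estimate is
\[
D\ge c\,\theta^5\ell^4(\Im m)^3 .
\]
It can be viewed as a quantitative form of the nonvanishing of the Jacobian proved
in \cite{BES16}. To obtain it, we rewrite \eqref{system} as the statement that two
random variables with values on circles have mean zero. If the Jacobian is small,
each variable concentrates near two points, and the weights of corresponding points
add up to one. The spread condition forbids this.

The assumption of Theorem \ref{main} is easy to check.

\begin{proposition}\label{check}
The pair $(\mu_1,\mu_2)$ is $(\theta,\ell)$-spread at $x$ for some $\theta$ and
$\ell$ if and only if $x\notin\cA$. If $E\subset\R$ is closed and disjoint from
$\cA$, then the same $\theta$ and $\ell$ can be used for all $x\in E$.
\end{proposition}

Since $|a^4-b^4|\ge|a-b|\max\{a,b\}^3\ge|a-b|^4$ for $a,b\ge0$, we obtain the
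following statement for the L\'evy distance.

\begin{corollary}\label{levy}
Let $E\subset\R$ be closed and disjoint from $\cA(\mu_1,\mu_2)$. There are
$s_0,c>0$ such that, whenever $d_L(\mu_j,\nu_j)\le s\le s_0$ for $j=1,2$, the
measure $\nu_1\boxplus\nu_2$ is absolutely continuous in a neighborhood of $E$ and
\[
|f_\nu(x)-f_\mu(x)|\le c\min\Bigl\{s^{1/4},\ \frac{s}{f_\mu(x)^3}\Bigr\}
\qquad\text{for all }x\in E.
\]
Here the second term is omitted if $f_\mu(x)=0$. If the largest atoms of $\mu_1$
and $\mu_2$ have total mass less than one, then one can take $E=\R$.
\end{corollary}

The next proposition shows that the assumption, the exponent and the order of the
constant in Theorem \ref{main} are all best possible.

\begin{proposition}\label{sharp}
In {\rm(i)--(iii)}, the claim is that for every sufficiently small $s>0$ there are
measures $\nu_j$, $(0,s)$-close to $\mu_j$, with the stated property.
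\begin{enumerate}
\item[\rm(i)] If $x\in\cA$, then $\nu_1\boxplus\nu_2$ has an atom at $x$.
\item[\rm(ii)] If $x\notin\cA$ and $f_\mu(x)=0$, then $f_\nu(x)\ge c\sqrt s$, where
$c>0$ does not depend on $s$.
\item[\rm(iii)] If $\mu_1$ is the standard semicircle law and
$\mu_2=(\delta_{-1}+\delta_1)/2$, then $f_\mu(0)=0$ and $f_\nu(0)\ge s^{1/4}/18$.
\item[\rm(iv)] For all $\theta\le1/3$ and $\ell>0$, inequality \eqref{quartic}
requires $K\ge c\,\theta^{-5}\ell^{-4}$, with an absolute $c>0$. This remains true
if one restricts to $h=0$, or to $s=0$.
\end{enumerate}
\end{proposition}

Together, Corollary \ref{levy} and parts (i) and (ii) settle the question in
\cite{Kargin}: \emph{the conclusion of Kargin's theorem holds at $x$ if and only if
$x\notin\cA$ and $f_{\mu_1\boxplus\mu_2}(x)>0$.}

We give three applications. The first (Theorem \ref{holder}) says that the cube of
the density of any free convolution is locally Lipschitz outside $\cA$. H\"older
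continuity with exponent $1/3$ was proved by Biane \cite{Biane97} when one factor
is semicircular; see Bercovici, Wang and Zhong \cite{BWZ20} for related results on
convolution powers and infinitely divisible factors. For measures of Jacobi type,
the square and cubic roots at the zeros of the density are described in
\cite{BES20,Moreillon}. We are not aware of an earlier H\"older estimate for
general pairs.

The second application (Theorem \ref{arrays}) concerns limit theorems for
infinitesimal triangular arrays. When the entries of each row are identically
distributed, the densities converge uniformly away from at most one point
\cite{BWZ18}. For general arrays, Bercovici, Ho, Wang and Zhong \cite{BHWZ} proved
convergence of the densities where the limit density is nonzero. We remove this
restriction. The third application (Theorem \ref{BE}) gives a rate of convergence
of densities in the free central limit theorem, for summands that need not be
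identically distributed.

Section \ref{secmain} contains the proof of Theorem \ref{main}. Propositions
\ref{check} and \ref{sharp} are proved in Section \ref{secprops}. The applications
are in Section \ref{secapp}, and Section \ref{secconc} contains closing remarks.

\section{Proof of Theorem \ref{main}}\label{secmain}

We begin with a refinement of \cite[Lemma 2.2]{Kargin}. The gain is the factor
$\Im m_{\mu_\tau}(w)$ in place of $1/\Im w$.

\begin{lemma}\label{close}
Let $\mu$ and $\nu$ be any two $(h,s)$-close measures, and let
$\mu_\tau=(1-\tau)\mu+\tau\nu$ with $0\le\tau\le1$. If $w\in\Cp$ and $\Im w\ge h$,
then
\[
\Im w\,|m_\nu(w)-m_\mu(w)|\le\pi s+8h\,\Im m_{\mu_\tau}(w).
\]
\end{lemma}

\begin{proof}
We have $|F_\nu(t)-F_\mu(t)|\le s+\mu((t-h,t+h])$. By symmetry the same bound holds
with $\nu$ on the right, and hence also with $\mu_\tau$. Integration by parts and
Fubini's theorem give
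\[
|m_\nu(w)-m_\mu(w)|\le\int\frac{|F_\nu(t)-F_\mu(t)|}{|t-w|^2}\,dt
\le\frac{\pi s}{\Im w}+\int\mu_\tau(da)\int_{a-h}^{a+h}\frac{dt}{|t-w|^2}.
\]
If $|t-a|\le h\le\Im w$, then $|a-w|\le2|t-w|$. So the last term is at most
$8h\int|a-w|^{-2}\mu_\tau(da)=8h\,\Im m_{\mu_\tau}(w)/\Im w$.
\end{proof}

Let $\Im z\ge0$. By a \emph{solution at $z$} we mean any pair
$(\omega_1,\omega_2)\in\Cp\times\Cp$ that satisfies \eqref{system}. For a solution,
let $m$ be the common value in \eqref{system}, and put
\[
H=-\frac1m=\omega_1+\omega_2-z,\qquad
a_j=H^2m_{\mu_j}'(\omega_j)-1,\qquad
D=|1-a_1a_2|\,\frac{\Im\omega_1\,\Im\omega_2}{\Im H}.
\]
We will often use the identity $\Im H=|H|^2\Im m$.

\begin{lemma}\label{deriv}
\begin{enumerate}
\item[\rm(a)] Every solution at $z$ satisfies $\Im z\le\Im\omega_j\le\Im H$ and
$D\ge\Im z$.
\item[\rm(b)] For $z\in\Cp$ the solution is unique. If a solution at a real point
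$x$ has $D>0$, then it is the limit of the subordination functions as $z\to x$.
\item[\rm(c)] Let $\nu_j$ be $(h,s)$-close to $\mu_j$, and let
$\mu_{j,\tau}=(1-\tau)\mu_j+\tau\nu_j$. Let $m=m(\tau,z)$ and $D=D(\tau,z)$
correspond to the pair $(\mu_{1,\tau},\mu_{2,\tau})$. Then $m$ is smooth on
$[0,1]\times\Cp$, and
\[
D\,|\partial_zm|\le\Im m,\qquad\quad
D\,|\partial_\tau m|\le2\pi s+16h\,\Im m\quad\text{if }\Im z\ge h.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Y_j=\Im\omega_j$, $\eta=\Im z$ and $Y=\Im H=Y_1+Y_2-\eta$. Under
$\mu_j$, the function $H/(\omega_j-t)-1$ has mean zero, its square has mean $a_j$,
and its squared modulus has mean $Y/Y_j-1$. Hence
\begin{equation}\label{abound}
|a_j|\le Y/Y_j-1,\qquad|1+a_j|\le Y/Y_j.
\end{equation}
In particular $Y_j\le Y$ for both $j$, and therefore $Y_j\ge\eta$. Also
\[
|a_1a_2|\le\frac{(Y_2-\eta)(Y_1-\eta)}{Y_1Y_2}=1-\frac{\eta Y}{Y_1Y_2},
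\]
which gives $D\ge\eta$.

(b) Put $g_j(w)=-1/m_{\mu_j}(w)-w$. Then $\Im g_j\ge0$ on $\Cp$ by the
Cauchy--Schwarz inequality, and \eqref{system} reads
\[
\omega_1=z+g_2(\omega_2),\qquad\omega_2=z+g_1(\omega_1).
\]
As in \cite{BB07}, $\omega_1$ is a fixed point of $w\mapsto z+g_2(z+g_1(w))$. For
$z\in\Cp$ this is a self-map of $\Cp$ with values in $\{\Im w\ge\Im z\}$. It is not
the identity, so it has at most one fixed point by the Schwarz lemma. Since
$g_j'(\omega_j)=a_j$, the Jacobian determinant of the two equations is $1-a_1a_2$.
The second claim now follows from the implicit function theorem and uniqueness.

(c) Smoothness follows in the same way, because $D\ge\Im z>0$. Put
$\varepsilon_j=m_{\nu_j}(\omega_j)-m_{\mu_j}(\omega_j)$. Differentiating
\eqref{system} along a path in $(\tau,z)$ gives
\[
\dot m=m^2(1+a_j)\dot\omega_j+\varepsilon_j\dot\tau\quad(j=1,2),\qquad
m^2(\dot\omega_1+\dot\omega_2)=\dot m+m^2\dot z.
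\]
Multiply the equation for $j=1$ by $1+a_2$, multiply the one for $j=2$ by $1+a_1$,
and add. We obtain
\[
(1-a_1a_2)\dot m=m^2(1+a_1)(1+a_2)\dot z
+\bigl[(1+a_2)\varepsilon_1+(1+a_1)\varepsilon_2\bigr]\dot\tau.
\]
By \eqref{abound},
$D|\dot m|\le\Im m\,|\dot z|+(Y_1|\varepsilon_1|+Y_2|\varepsilon_2|)|\dot\tau|$.
It remains to apply Lemma \ref{close} at $w=\omega_j$, where
$m_{\mu_{j,\tau}}(\omega_j)=m$.
\end{proof}

The next lemma is a moment inequality of Paley--Zygmund type. A standardized
variable on a circle that is nearly real must stay near the two real points of the
circle, and the weights of these points are determined by their positions.

\begin{lemma}\label{circle}
Let $V$ be a random variable with values on a circle in $\mathbb C$ of diameter
$d$, and suppose that $\E V=0$ and $\E|V|^2=1$. Then the circle meets $\R$ in two
points, whose product is $-1$. If $r$ is either of them and $b=|r+1/r|$, then for
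every $R>0$,
\[
\PP\bigl(|V-r|<1/R\bigr)\ge\frac1{1+r^2}-d^2\,|1-\E V^2|\Bigl(1+\frac{R^2}{b^2}\Bigr).
\]
\end{lemma}

\begin{proof}
If $v_0$ is the center, then $|v|^2-2\Re(\bar v_0v)$ is constant on the circle.
Taking expectations shows that the constant is $1$. The real points therefore solve
$v^2-2v\Re v_0-1=0$, which proves the first claim.

Put $Z=(V+1/r)/(r+1/r)$, $w=1/(1+r^2)$ and $\xi=(1-\E V^2)/b^2$. Then
\[
\E|Z|^2=w,\qquad\E Z^2=w-\xi.
\]
The variable $Z$ lies on a circle of diameter $d/b$ through $0$ and $1$. Hence
$|Z|^2=\Re(\kappa Z)$ for a constant $\kappa$ with $\Re\kappa=1$ and
$|\kappa|=d/b$. Let $\gamma=|\kappa|^2|\xi|/2$. Since
$|\kappa|^2+\Re(\kappa^2)=2$, we have
\[
\E|Z|^4=\tfrac12\bigl(|\kappa|^2w+\Re(\kappa^2(w-\xi))\bigr)\le w+\gamma.
\]
In the triangle with vertices $0,1,Z$, the product of the two sides at $Z$ equals
the circumdiameter times the altitude from $Z$. That is,
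$|Z||1-Z|=|\kappa||\Im Z|$, and so
\[
\E|Z|^2|1-Z|^2=\tfrac12|\kappa|^2\,\Re\xi\le\gamma.
\]
Let $S=\{|V-r|<1/R\}$. Outside $S$ we have $bR|1-Z|\ge1$. Since
$2|Z|^2-|Z|^4\le\min\{1,2|Z|^2\}$, it follows that
\[
2|Z|^2-|Z|^4\le\mathbf 1_S+2b^2R^2|Z|^2|1-Z|^2.
\]
Taking expectations gives $\PP(S)\ge w-\gamma(1+2b^2R^2)$. This implies the claim,
because $\gamma=d^2|1-\E V^2|/(2b^4)$ and $b\ge2$.
\end{proof}

We now prove the central estimate.

\begin{proposition}\label{key}
Let $(\mu_1,\mu_2)$ be $(\theta,\ell)$-spread at $x$, and let $\eta\ge0$. Then
every solution at $x+i\eta$ satisfies
\[
|m|\le\frac{11}{\theta\ell},\qquad D\ge c_0\,\theta^5\ell^4(\Im m)^3,
\]
where $c_0>0$ is an absolute constant.
\end{proposition}

\begin{proof}
\emph{Step 1: Reformulation.} The assumption and the conclusion are symmetric in
the two measures, so we may assume that $\Im\omega_1\le\Im\omega_2$. Let
$X_1,X_2,T$ be classically independent random variables, where $X_j$ has law
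$\mu_j$ and $T$ is symmetric Cauchy with scale $\eta/2$ (with $T=0$ if $\eta=0$).
Put $A=X_1+T$ and $B=x-X_2+T$. Conditioning on $T$ shows that
\begin{equation}\label{AB}
\PP(|A-t|\le\ell)+\PP(|B-t|\le\ell)\le1-\theta\qquad\text{for all }t\in\R.
\end{equation}
Define
\[
p=\omega_1-i\eta/2,\qquad q=x-\omega_2+i\eta/2,\qquad y_1=\Im p,\qquad y_2=-\Im q.
\]
Then $p-q=H$ and $y_1+y_2=\Im H$. By Lemma \ref{deriv}(a), $0<y_1\le y_2$. Put
\[
\sigma=\sqrt{y_1/y_2}\le1,\qquad\lambda=\sigma|H|/\ell.
\]
For $w\in\Cp$ we have $\E(X_j\pm T-w)^{-1}=m_{\mu_j}(w+i\eta/2)$. Evaluating this
identity and its derivative at $w=p$ and at $w=x-q$, we get
\[
\E\frac1{A-p}=\E\frac1{q-B}=m,\qquad
\E\frac1{(A-p)^2}=m_{\mu_1}'(\omega_1),\qquad
\E\frac1{(q-B)^2}=m_{\mu_2}'(\omega_2).
\]
Taking imaginary parts in the first of these gives $\E|A-p|^{-2}=\Im m/y_1$ and
$\E|B-q|^{-2}=\Im m/y_2$. Now consider the M\"obius map
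\[
u(t)=\frac{p-t}{t-q}=\frac H{t-q}-1,\qquad\frac1{u(t)}=\frac H{p-t}-1.
\]
The identities above become
\begin{equation}\label{moments}
\begin{aligned}
\E u(B)&=0,&\quad\E|u(B)|^2&=\sigma^2,&\quad\E u(B)^2&=a_2,\\
\E u(A)^{-1}&=0,&\E|u(A)|^{-2}&=\sigma^{-2},&\E u(A)^{-2}&=a_1.
\end{aligned}
\end{equation}
(Centered resolvents such as $u(B)$ and $1/u(A)$ go back to Haagerup and Lehner;
see \cite{BBH24}, where they are used to locate the support.)

\medskip
\emph{Step 2: We show that $\lambda\ge\theta/11$.} Since $\sigma\le1$, this gives
the bound on $|m|$. Let $J=[\Re p-\ell,\Re p+\ell]$. For real $t\notin J$ we have
$|t-p|>\ell$, and hence $|u(t)|\ge\ell/(\ell+|H|)$. Therefore
\begin{equation}\label{cheb}
\PP(B\notin J)\le\sigma^2(1+|H|/\ell)^2.
\end{equation}
If $|H|\ge\ell/2$, then \eqref{AB} and \eqref{cheb} give $\theta\le9\lambda^2$,
which is enough.

Suppose that $|H|<\ell/2$, so that $\PP(B\notin J)\le9\sigma^2/4$. Put
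\[
w_j=\frac{y_j}{y_1+y_2},\qquad Z_1=\frac{w_1H}{p-A},\qquad Z_2=\frac{w_2H}{B-q}.
\]
Then $\E Z_j=\E|Z_j|^2=w_j$. If $A\notin J$, then $|Z_1|\le\sigma^2|H|/\ell$. If
$B\notin J$, then $|Z_2|\le2|H|/\ell$. Since $2\Re Z-|Z|^2\le\min\{1,2|Z|\}$,
\[
1=\sum_{j=1}^2\E\bigl(2\Re Z_j-|Z_j|^2\bigr)
\le\PP(A\in J)+\PP(B\in J)+\frac{2\sigma^2|H|}\ell+\frac{4|H|}\ell\cdot\frac{9\sigma^2}4.
\]
By \eqref{AB}, $\theta\le11\sigma^2|H|/\ell\le11\lambda$.

\medskip
\emph{Step 3: Two variables on circles.} Choose $\psi\in\R$ with
$e^{2i\psi}a_2\ge0$, and put
\[
v(t)=e^{i\psi}u(t)/\sigma,\qquad V=v(B),\qquad W=1/v(A).
\]
By \eqref{moments}, $V$ and $W$ have mean zero and $\E|V|^2=\E|W|^2=1$. They lie on
the images of $\R\cup\{\infty\}$ under $v$ and $1/v$. These are circles of the same
diameter
\[
d=\frac{|H|}{\sigma y_2}=\frac{\sigma|H|}{y_1}=\frac{|H|}{\sqrt{y_1y_2}}.
\]
Let $k=|1-a_1a_2|$ and $G=d^2k$. We have $0\le\E V^2\le1$, $|\E W^2|\le1$ and
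$\E V^2\,\E W^2=a_1a_2$. Hence
\begin{equation}\label{defect}
1-\E V^2\le1-|a_1a_2|\le k,\qquad
|1-\E W^2|\le k+|\E W^2|(1-\E V^2)\le2k.
\end{equation}
For real $t,t'$ we have
\[
|v(t)-v(t')|=\frac{|H||t-t'|}{\sigma|t-q||t'-q|},\qquad
\Bigl|\frac1{v(t)}-\frac1{v(t')}\Bigr|=\frac{\sigma|H||t-t'|}{|t-p||t'-p|}.
\]
By the triangle inequality, if $|t-t'|>\ell$, then
\begin{align}
|v(t)-v(t')|^{-1}&\le\frac{\sigma|t'-q|}{|H|}\Bigl(1+\frac{|t'-q|}\ell\Bigr),
\label{sepV}\\
\Bigl|\frac1{v(t)}-\frac1{v(t')}\Bigr|^{-1}
&\le\frac{|t'-p|}{\sigma|H|}\Bigl(1+\frac{|t'-p|}\ell\Bigr).\label{sepW}
\end{align}

\medskip
\emph{Step 4: We show that}
\begin{equation}\label{Gbound}
\theta\le18\,G\,(1+\lambda^2/\theta).
\end{equation}
By Lemma \ref{circle}, the circle of $V$ has two real points $r$ and $-1/r$. They
have opposite signs, so we can label them in such a way that
$\Re(e^{-i\psi}r)\ge0$. Note that $b=|r+1/r|\ge\max\{2,|r|\}$.

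Suppose first that $r^2\le4/\theta$. Let $t_0\in\R\cup\{\infty\}$ satisfy
$v(t_0)=r$. Then $\Re u(t_0)\ge0$. Since $u(\infty)=-1$, the point $t_0$ is finite,
and
\[
|t_0-q|=\frac{|H|}{|1+u(t_0)|}\le|H|,\qquad
|t_0-p|=|u(t_0)||t_0-q|\le|r|\sigma|H|.
\]
By \eqref{sepV}, the inequality $|V-r|<1/R$ with $R=1+\lambda$ implies
$|B-t_0|\le\ell$. By \eqref{sepW}, the inequality $|W-1/r|<1/R$ with
$R=|r|(1+|r|\lambda)$ implies $|A-t_0|\le\ell$. Apply Lemma \ref{circle} to $V$ at
$r$ and to $W$ at $1/r$. With \eqref{defect}, this gives
\begin{align*}
\PP(|B-t_0|\le\ell)&\ge\frac1{1+r^2}-G\bigl(1+(1+\lambda)^2\bigr),\\
\PP(|A-t_0|\le\ell)&\ge\frac{r^2}{1+r^2}-2G\bigl(1+(1+|r|\lambda)^2\bigr).
\end{align*}
The two leading terms add up to one. So \eqref{AB} yields
$\theta\le G(9+2\lambda^2+4r^2\lambda^2)$, and \eqref{Gbound} follows.

Suppose next that $r^2>4/\theta$. Let $v(t_1)=-1/r$. Then
$|u(t_1)|=\sigma/|r|\le1/2$, so $t_1$ is finite and $|t_1-q|\le2|H|$. Use
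\eqref{sepV}, and apply Lemma \ref{circle} to $V$ at $-1/r$ with $R=4(1+\lambda)$.
We get
\[
1-\theta\ge\PP(|B-t_1|\le\ell)\ge1-\frac\theta4-G\bigl(1+4(1+\lambda)^2\bigr).
\]
Thus $3\theta/4\le G(9+8\lambda^2)$, and \eqref{Gbound} follows again.

\medskip
\emph{Step 5: The bound on $D$.} We use $\Im\omega_j\ge y_j$, $y_1=\sigma^2y_2$ and
$y_2\ge\Im H/2$ to obtain
\[
D\ge\frac{ky_1y_2}{\Im H}=\frac{G\sigma^4y_2^4}{|H|^2\,\Im H}
\ge\frac{G\sigma^4(\Im H)^3}{16|H|^2}=\frac{G\lambda^4}{16}\,\ell^4(\Im m)^3.
\]
By \eqref{Gbound} and Step 2,
\[
G\lambda^4\ge\frac{\theta}{18(\lambda^{-4}+\theta^{-1}\lambda^{-2})}
\ge\frac{\theta^5}{18(11^4+11^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Closeness implies that $\nu_j([a,b])\le\mu_j([a-h,b+h])+2s$. The same bound then
holds for $\mu_{j,\tau}=(1-\tau)\mu_j+\tau\nu_j$, $0\le\tau\le1$. Let
$|x'-x|\le\ell/4$, let $J$ be a closed interval of length $\ell$, and let $J'$ be
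the concentric closed interval of length $2\ell$. Since $h\le\ell/4$ and
$s\le\theta/8$,
\[
\mu_{1,\tau}(J)+\mu_{2,\tau}(x'-J)\le\mu_1(J')+\mu_2(x-J')+4s\le1-\theta/2.
\]
So $(\mu_{1,\tau},\mu_{2,\tau})$ is $(\theta/2,\ell/2)$-spread at $x'$.

Let $m=m(\tau,z)$ be as in Lemma \ref{deriv}(c). Put $\rho=\Im m$ and
$K_0=2^9c_0^{-1}\theta^{-5}\ell^{-4}$. On the half-strip $|\Re z-x|<\ell/4$,
$\Im z>0$, Proposition \ref{key} and Lemma \ref{deriv}(a) give
\begin{equation}\label{Dbound}
|m|\le\frac{44}{\theta\ell},\qquad D\ge\max\{\rho^3/K_0,\ \Im z\}.
\end{equation}
Lemma \ref{deriv}(c) then shows that
\begin{equation}\label{cube}
|\nabla_z\,\rho^3|=3\rho^2|\partial_zm|\le3K_0.
\end{equation}
Thus $\rho(\tau,\cdot)$ is bounded and uniformly continuous on the half-strip. By
Stieltjes inversion, $\mu_{1,\tau}\boxplus\mu_{2,\tau}$ is absolutely continuous on
$(x-\ell/4,x+\ell/4)$. Its density is the boundary value of $\rho/\pi$, which is
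continuous and at most $15/(\theta\ell)$.

For the two inequalities we may assume that $h+s>0$. Fix $\eta>0$ and
$\eta_0\ge h$. Join $(0,x+i\eta)$ to $(1,x+i\eta)$ by three segments: raise $\Im z$
by $\eta_0$, move $\tau$ from $0$ to $1$, and lower $\Im z$ by $\eta_0$.
Parametrize each segment linearly by $[0,1]$.

To prove \eqref{quartic}, take $\eta_0=h$. By Lemma \ref{deriv}(c) and
\eqref{Dbound}, on each segment
\[
\frac{\rho^3|\dot\rho|}{2\pi s+16h\rho}\le K_0.
\]
If $\rho_0$ and $\rho_1$ are the values of $\rho$ at the two ends of the path, then
\[
\frac{|\rho_1^4-\rho_0^4|}{4(2\pi s+16h\max\{\rho_0,\rho_1\})}
\le\Bigl|\int_{\rho_0}^{\rho_1}\frac{t^3\,dt}{2\pi s+16ht}\Bigr|\le3K_0.
\]
Letting $\eta\downarrow0$ gives \eqref{quartic}.

To prove \eqref{stieltjes}, take $\eta_0=h+s^{3/4}K_0^{-1/4}$. By \eqref{Dbound},
$\rho/D\le K_0^{1/3}(\Im z)^{-2/3}$. Hence $m$ changes by at most
\[
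3(K_0\eta_0)^{1/3}\le3(K_0h)^{1/3}+3(K_0s)^{1/4}
\]
on each of the first and third segments. On the second segment it changes by at
most
\[
2\pi s/\eta_0+16hK_0^{1/3}\eta_0^{-2/3}\le2\pi(K_0s)^{1/4}+16(K_0h)^{1/3}.
\]
This gives \eqref{stieltjes} if $C$ is large enough.
\end{proof}

\section{Proofs of Propositions \ref{check} and \ref{sharp}}\label{secprops}

\begin{proof}[Proof of Proposition \ref{check}]
If $x=a+b$ with $\mu_1(\{a\})+\mu_2(\{b\})\ge1$, then every interval containing $a$
violates the spread condition. It remains to prove the last claim, for nonempty
$E$. In this case $\cA\ne\R$, so neither measure is a point mass.

If the claim fails, then there are $x_n\in E$ and intervals
$J_n=[a_n-1/n,a_n+1/n]$ with $\mu_1(J_n)+\mu_2(x_n-J_n)>1-1/n$. Along a
subsequence, $a_n\to a$ and $x_n-a_n\to b$ in $[-\infty,\infty]$. Assigning mass
zero to $\pm\infty$, we have $\limsup\mu_1(J_n)\le\mu_1(\{a\})$ and
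$\limsup\mu_2(x_n-J_n)\le\mu_2(\{b\})$. Hence $\mu_1(\{a\})+\mu_2(\{b\})\ge1$.
Neither term equals one, so both are positive, and $a$ and $b$ are finite. Then
$a+b=\lim x_n$ belongs to both $\cA$ and $E$, a contradiction.
\end{proof}

The lower bounds rest on an exact construction. It turns the solution at $x+i\eta$
into a solution at the real point $x$ for a nearby pair of measures.

\begin{lemma}\label{construct}
Let $(\mu_1,\mu_2)$ be $(\theta,\ell)$-spread at $x$. Let $\eta>0$,
$\rho=\Im m_{\mu_1\boxplus\mu_2}(x+i\eta)$ and $s=\eta\rho$. If $s\le\theta/8$,
then there are measures $\nu_j$, $(0,s)$-close to $\mu_j$, such that
$f_\nu(x)\ge\rho/(4\pi)$.
\end{lemma}

\begin{proof}
Let $\omega_j$, $m$ and $H$ correspond to $(\mu_1,\mu_2)$ at $x+i\eta$. Put
\[
\tilde m=\frac1{x-\omega_1-\omega_2}=-\frac1{H+i\eta},\qquad
\beta=\frac\eta s-\eta,\qquad
\zeta=m+\frac{\tilde m-m}s=-\frac{H-i\beta}{H(H+i\eta)}.
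\]
Since $\beta<1/\rho=|H|^2/\Im H$, we have $|H|^2-\beta\Im H>0$. In particular
$H\ne i\beta$, and
\[
\Im\Bigl(-\frac1\zeta\Bigr)
=\Im H+(\eta+\beta)\frac{|H|^2-\beta\Im H}{|H-i\beta|^2}>\Im H\ge\Im\omega_j.
\]
So $c_j=-1/\zeta-\omega_j$ lies in $\Cp$. Let $\chi_j$ be the Cauchy distribution
with Stieltjes transform $-1/(w+c_j)$, and let $\nu_j=(1-s)\mu_j+s\chi_j$. Then
$\nu_j$ is $(0,s)$-close to $\mu_j$, and
\[
m_{\nu_j}(\omega_j)=(1-s)m+s\zeta=\tilde m.
\]
Thus $(\omega_1,\omega_2)$ is a solution at $x$ for the pair $(\nu_1,\nu_2)$. This
pair is $(\theta/2,\ell)$-spread at $x$, so the solution has $D>0$ by Proposition
\ref{key}. Lemma \ref{deriv}(b) and the inequality $|H|\ge\eta$ now give
\[
\pi f_\nu(x)=\Im\tilde m=\frac{\Im H+\eta}{|H+i\eta|^2}
\ge\frac{\Im H}{4|H|^2}=\frac\rho4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $x=a+b$ with $\mu_1(\{a\})+\mu_2(\{b\})\ge1$. Take
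$\nu_1=(1-s)\mu_1+s\delta_a$ and $\nu_2=(1-s)\mu_2+s\delta_b$. Then
$\nu_1(\{a\})+\nu_2(\{b\})\ge1+s$, so $x$ is an atom of $\nu_1\boxplus\nu_2$ by
\cite{BV98}.

(ii) Let $\rho(\eta)=\Im m_{\mu_1\boxplus\mu_2}(x+i\eta)$. The ratio
$\rho(\eta)/\eta$ is decreasing, so $\rho(\eta)\ge\rho(1)\eta$ for $\eta\le1$. The
function $\eta\rho(\eta)$ is positive and continuous, and it tends to zero with
$\eta$. Hence every small $s$ equals $\eta\rho(\eta)$ for some $\eta\le1$. Then
$\rho(\eta)^2\ge\rho(1)s$, and Lemma \ref{construct} applies.

(iii) Here $\cA$ is empty and $m_{\mu_2}(w)=w/(1-w^2)$. Also $m_{\mu_1}(w)$ is the
root in $\Cp$ of $m+1/m=-w$. For $0<y\le1$, put
\[
\eta=\frac{y^3}{1+y^2},\qquad\rho=\frac y{1+y^2}.
\]
Substitution shows that $\omega_1=i(\eta+1/y)$, $\omega_2=iy$ is the solution at
$i\eta$, with $m=i\rho$. Letting $y\to0$ gives $f_\mu(0)=0$. Every small $s$ equals
$\eta\rho$ for some $y$, and $\eta\rho=y^2\rho^2\le4\rho^4$. By Lemma
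\ref{construct}, $f_\nu(0)\ge s^{1/4}/(4\sqrt2\pi)\ge s^{1/4}/18$.

(iv) By dilation it suffices to take $\ell=1/4$. Let
$\beta_\varepsilon=\frac{1-\varepsilon}2\delta_0+\frac{1+\varepsilon}2\delta_1$. On
$(0,2)$, the measure $\beta_\varepsilon\boxplus\beta_\varepsilon$ has the density
\[
f=\frac{\sqrt{(w-\varepsilon^2)_+}}{\pi w},\qquad w=x(2-x);
\]
see, for example, \cite[Section 2.1]{BES16}. Take $\mu_1=\mu_2=\beta_\theta$, and
choose $x\in(0,1/4)$ with $w=3\theta^2$. The measure
$J\mapsto\mu_1(J)+\mu_2(x-J)$ has mass $(1-\theta)/2$ at each of $0$ and $x$, and
mass $(1+\theta)/2\le1-\theta$ at each of $x-1$ and $1$. So the pair is
$(\theta,1/4)$-spread at $x$. At $\varepsilon=\theta$ and $w=3\theta^2$ we have
\[
\pi f=\frac{\sqrt2}{3\theta},\qquad
\partial_\varepsilon(\pi f)^4=-\frac8{81\,\theta^5},\qquad
\partial_w(\pi f)^4=-\frac4{243\,\theta^6}.
\]
For $h=0$, take $\nu_1=\nu_2=\beta_{\theta+2s}$ and let $s\to0$. Then
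\eqref{quartic} forces $K\ge2|\partial_\varepsilon f^4|$. For $s=0$, translate
$\mu_1$ by $h$ and let $h\to0$. Since $dw/dx\ge1$, inequality \eqref{quartic}
forces $K\ge|\partial_wf^4|/f$. Both lower bounds are absolute multiples of
$\theta^{-5}$.
\end{proof}

\section{Applications}\label{secapp}

We start with the regularity of a single free convolution.

\begin{theorem}\label{holder}
Let $f$ be the density of $\mu_1\boxplus\mu_2$ on $\R\setminus\cA$. If the pair is
$(\theta,\ell)$-spread at every point of an interval $I$, then
\[
|f(x)^3-f(x')^3|\le C\theta^{-5}\ell^{-4}|x-x'|,\qquad x,x'\in I,
\]
with an absolute constant $C$. In particular, $f$ is H\"older continuous with
exponent $1/3$ on every closed interval, bounded or not, that is disjoint from
$\cA$.
\end{theorem}

\begin{proof}
Integrate \eqref{cube}, with $\tau=0$, from $x+i\eta$ to $x'+i\eta$, and let
$\eta\downarrow0$. The last claim follows from Proposition \ref{check} and the
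inequality $|a-b|^3\le|a^3-b^3|$ for $a,b\ge0$.
\end{proof}

In the other two applications we follow \cite{Kargin} in splitting a sum of free
variables into two comparable halves.

An array $\{\mu_{n,i}:1\le i\le k_n\}$ of probability measures is
\emph{infinitesimal} if $\max_i\mu_{n,i}(\{|t|>\varepsilon\})\to0$ for every
$\varepsilon>0$. We need two known results. First, by \cite{BV93}, the
$\boxplus$-infinitely divisible laws $\mu$ correspond to pairs $(\gamma,\Sigma)$,
where $\gamma\in\R$ and $\Sigma$ is a finite measure, through the identity
\begin{equation}\label{LK}
z=H+\gamma+\int\frac{1+tH}{H-t}\,\Sigma(dt),\qquad H=-1/m_\mu(z),\quad z\in\Cp.
\end{equation}
The pairs add under $\boxplus$, and $\mu$ is a point mass if and only if
$\Sigma=0$. Second, for an infinitesimal array put
\[
b_{n,i}=\int_{|t|<1}t\,\mu_{n,i}(dt),\qquad
\Sigma_{n,i}(dt)=\frac{t^2}{1+t^2}\,\mu_{n,i}(b_{n,i}+dt).
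\]
By \cite{CG08,BW08}, suitable translates of
$\mu_{n,1}\boxplus\cdots\boxplus\mu_{n,k_n}$ converge weakly if and only if
$\sum_i\Sigma_{n,i}$ converges weakly to a finite measure $\Sigma$. The limit is
then $\boxplus$-infinitely divisible, with pair $(\gamma,\Sigma)$ for some
$\gamma$.

Write $\Lambda(\Sigma)=\int(1+t^{-2})\,\Sigma(dt)\in[0,\infty]$.

\begin{theorem}\label{arrays}
Let $\{\mu_{n,i}\}$ be an infinitesimal array. Suppose that
$\mu^{(n)}=\delta_{c_n}\boxplus\mu_{n,1}\boxplus\cdots\boxplus\mu_{n,k_n}$
converges weakly to a law $\mu$ with pair $(\gamma,\Sigma)$, where $\Sigma\ne0$. If
$\Lambda(\Sigma)>1$, let $E=\R$. If $\Lambda(\Sigma)\le1$, let $E$ be any closed
set that does not contain $\gamma-\int t^{-1}\Sigma(dt)$. Then $\mu^{(n)}$ is
absolutely continuous in a neighborhood of $E$ for all large $n$, and its density
converges to that of $\mu$ uniformly on $E$.
\end{theorem}

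\begin{proof}
It suffices to show that every subsequence has a further subsequence along which
the conclusion holds. Infinitesimality gives $\max_i\Sigma_{n,i}(\R)\to0$. So we
can split each row into two groups, in each of which the total mass of the
$\Sigma_{n,i}$ tends to $\Sigma(\R)/2$. The two partial sums are dominated by a
tight sequence. Along a subsequence they converge weakly to nonzero measures
$\Sigma_1$ and $\Sigma_2$ with sum $\Sigma$.

By the limit theorem quoted above,
$\mu^{(n)}=\delta_{d_n}\boxplus\nu_{1,n}\boxplus\nu_{2,n}$ for some real $d_n$,
where $\nu_{j,n}$ converges weakly to a law $\mu_j$ with pair
$(\gamma_j,\Sigma_j)$. Since both $\mu^{(n)}$ and $\nu_{1,n}\boxplus\nu_{2,n}$
converge, so does $d_n$. We absorb it into $\nu_{1,n}$, so that
$\mu=\mu_1\boxplus\mu_2$ and $\gamma=\gamma_1+\gamma_2$. By Corollary \ref{levy},
it remains to show that $\cA(\mu_1,\mu_2)$ is disjoint from $E$.

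Let $w_j=\mu_j(\{x_j\})$ and suppose that $w_1+w_2\ge1$. Neither measure is a point
mass, so $w_j>0$. As $\eta\downarrow0$, we have
$H=-1/m_{\mu_j}(x_j+i\eta)\sim i\eta/w_j$. The imaginary part of \eqref{LK} gives
\[
\int\frac{1+t^2}{|H-t|^2}\,\Sigma_j(dt)=1-\frac\eta{\Im H}\longrightarrow1-w_j.
\]
Hence $\Lambda(\Sigma_j)\le1-w_j$ by Fatou's lemma. For small $\eta$ we have
$|H-t|\ge|t|/2$ for all real $t$. Dominated convergence in \eqref{LK} therefore
gives $x_j=\gamma_j-\int t^{-1}\Sigma_j(dt)$. Summing over $j$, we find that
$\Lambda(\Sigma)\le1$ and $x_1+x_2=\gamma-\int t^{-1}\Sigma(dt)\notin E$.
\end{proof}

The condition $\Lambda(\Sigma)>1$ holds for the semicircle law, for the
Marchenko--Pastur law with parameter greater than one, and for all nondegenerate
$\boxplus$-stable laws. So in the three local limit theorems for free sums in
\cite{Kargin}, the densities converge uniformly on $\R$. For identically
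distributed summands this was known from \cite{BWZ18}.

Finally, Theorem \ref{main} converts rates for distribution functions into rates
for densities. Let $X_1,\dots,X_n$ be free self-adjoint random variables with mean
zero and with positive variances that add up to one. Let $L$ be the sum of their
third absolute moments. In a recent preprint, Maejima and Sakuma
\cite[Theorem 1.2]{MS26} prove that the Kolmogorov distance between the law of
$X_1+\cdots+X_n$ and the standard semicircle law is at most $C_1L$, with an
absolute constant $C_1$. The next theorem, and no other result of this paper,
relies on their bound. With the earlier bound of \cite[Theorem 2.6]{CG08}, the same
proof gives $L^{1/2}$ in place of $L$.

\begin{theorem}\label{BE}
There are absolute constants $c,C>0$ such that, if $L\le c$, then the law of
$X_1+\cdots+X_n$ has a continuous density $f_n$ on $\R$, and
\[
\sup_{x\in\R}\bigl|f_n(x)^4-f_{\rm sc}(x)^4\bigr|\le CL,\qquad
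f_{\rm sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}.
\]
In particular, $|f_n-f_{\rm sc}|$ is $O(L)$ on compact subsets of $(-2,2)$ and
$O(L^{1/4})$ on $\R$.
\end{theorem}

\begin{proof}
Let $L\le1/8$. Each variance is at most $L^{2/3}\le1/4$, so the summands can be
split into two groups with total variances $v_1,v_2\in[1/4,3/4]$. Let $\nu_j$ be
the law of the sum over group $j$, and let $\mu_j$ be the centered semicircle law
with variance $v_j$. By \cite{MS26}, $\nu_j$ is $(0,8C_1L)$-close to $\mu_j$. The
densities of $\mu_1$ and $\mu_2$ are at most $2/\pi$, so the pair is
$(1/2,1/8)$-spread at every point. Since $\mu_1\boxplus\mu_2$ is the standard
semicircle law, the claim follows from Theorem \ref{main}.
\end{proof}

\section{Conclusion}\label{secconc}

For arbitrary probability measures $\mu_1$ and $\mu_2$, a perturbation of size $s$
in the L\'evy distance affects $\mu_1\boxplus\mu_2$ at a point $x$ in one of three
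ways. If $x\in\cA$, it can produce an atom. If $x\notin\cA$ and the density at $x$
is positive, it changes the density by $O(s)$. If $x\notin\cA$ and the density at
$x$ vanishes, the largest possible change is at least of order $s^{1/2}$ and at
most of order $s^{1/4}$, and the order $s^{1/4}$ does occur. The upper bounds in
the last two cases both come from inequality \eqref{quartic}. We have not tried to
optimize its absolute constant, or to determine the exact order at each individual
zero of the density.

\end{document}
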